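\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cubic NLS on planar domains below $H^1$]{Global well-posedness and mass concentration for the cubic Schr\"odinger equation on planar domains below $H^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cubic nonlinear Schr\"odinger equation with Dirichlet conditions on an arbitrary bounded Lipschitz domain in $\R^2$. On smooth domains it is known to be locally well-posed in $H^s$ for $s>2/3$, and on polygons for $s>1/2$, but the global theory has required finite energy. We close this gap. For $2/3<s<1$ on every Lipschitz domain, and for $1/2<s<1$ on every polygon, the equation is globally well-posed if it is defocusing or if the mass is below that of the ground state. In the same range, every finite time blowup solution concentrates the ground state mass at the parabolic scale along a sequence of times.
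\end{abstract}

\maketitle

\section{Introduction}

Solutions of nonlinear Schr\"odinger equations with infinite energy are by now well understood in many geometries without boundary. This article concerns their long-time behavior in the presence of a boundary.

Let $\Om\subset\R^2$ be a bounded Lipschitz domain. We study
\begin{equation}\label{nls}
\left\{\begin{array}{l}
iu_t+\Delta u=\nu|u|^2u\quad\text{in }\Om,\\
u|_{\partial\Om}=0,\qquad u(0)=u_0,
\end{array}\right.
\end{equation}
where $\nu=1$ (defocusing) or $\nu=-1$ (focusing). Let $A=-\Delta$ be the Dirichlet Laplacian, let $H^s=D(A^{s/2})$, and let $H^{-s}$ be its dual. Functions on $\Om$ are extended by zero, and \eqref{nls} is understood through Duhamel's formula. The formally conserved quantities are
\[
\text{Mass}=\|u\|_2^2,\qquad \text{Energy}=\|\nabla u\|_2^2+\tfrac\nu2\|u\|_4^4 .
\]
If $Q$ is the ground state of $\Delta Q-Q+Q^3=0$ on $\R^2$, Weinstein's inequality \cite{W} reads
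\begin{equation}\label{GN}
\tfrac12\|f\|_4^4\le \|Q\|_2^{-2}\|f\|_2^2\|\nabla f\|_2^2,\qquad f\in H^1(\R^2).
\end{equation}

The finite energy theory of \eqref{nls} goes back to \cite{BG,V,OO}. Solutions are global if $\nu=1$ or $\|u_0\|_2<\|Q\|_2$. On smooth domains blowup occurs at the mass of $Q$ \cite{BGT1}, and finite energy blowup solutions concentrate at least this mass; see \cite{FM,Ba}.

Below the energy space there is a local theory. On smooth domains, the Strichartz estimates of Blair, Smith and Sogge \cite{BSS}, which improve those of Anton \cite{An}, give local well-posedness for $s>2/3$; see also \cite{J}. On polygons, the estimates of Blair, Ford, Herr and Marzuola \cite{BFHM} give $s>1/2$.

The natural question is whether these solutions are global. On $\R^2$ the corresponding question was taken up by Bourgain \cite{Bo} and, with the $I$-method, by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. It was settled by Dodson \cite{D1,D2}. Herr and Kwak \cite{HeK} treated the torus for $s>0$. In the defocusing case, Hani \cite{H} treated closed surfaces for $s>2/3$, and Gavrus \cite{G} the hyperbolic plane for $s>4/7$. Colliander, Raynor, Sulem and Wright \cite{CRSW} used the $I$-method to show that radial blowup solutions on $\R^2$ concentrate the ground state mass when $s>(1+\sqrt{11})/5$. We know of no global result below $H^1$ for \eqref{nls} on a general smooth domain or a general polygon. One obstacle is that a product of Dirichlet eigenfunctions is no longer well localized in frequency.

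Our result covers the whole range of the local theory. Call $\alpha\in[0,\frac13]$ \emph{admissible} for $\Om$ if
\begin{equation}\label{adm}
\int_0^{1/L}\!\!\int_\Om|e^{-itA}f|^4\,dx\,dt\le CL^\alpha\|f\|_2^4
\quad\text{whenever }L\ge1,\ f=1_{[L,2L)}(\sqrt A)f .
\end{equation}
We fix an admissible $\alpha$ and put $s_\Om=(1+\alpha)/2$. By Lemma \ref{L4} below, we may take
\[
s_\Om=\tfrac23\ \text{ for every bounded Lipschitz domain},\qquad s_\Om=\tfrac12\ \text{ for every polygon}.
\]

\begin{theorem}\label{main}
Let $s_\Om<s<1$ and $u_0\in H^s$. Then \eqref{nls} has a unique maximal solution $u\in C([0,T^*);H^s)$, which depends on $u_0$ in a locally Lipschitz manner.

{\rm(i)} If $\nu=1$, or if $\|u_0\|_2<\|Q\|_2$, then $T^*=\infty$, and for every $\ep>0$
\[
\|u(t)\|_{H^s}\le C(1+t)^{\frac{s(1-s)}{2(s-s_\Om)}+\ep}.
\]

{\rm(ii)} If $\nu=-1$ and $T^*<\infty$, there are times $t_n\uparrow T^*$ and points $x_n$ such that, for every sequence $\gamma_n\to\infty$,
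\begin{equation}\label{conc}
\liminf_{n\to\infty}\int_{|x-x_n|\le\gamma_n(T^*-t_n)^{1/2}}|u(t_n,x)|^2\,dx\ge\|Q\|_2^2 .
\end{equation}
\end{theorem}

As in \cite{CKSTT}, we smooth the solution and prove that a modified energy is almost conserved. As in \cite{CRSW}, concentration is obtained at times when this energy is negligible compared with its kinetic part. Our smoothing operator is the resolvent of $A$, for which the energy increment has a short expression in physical space.

To estimate the increment we use a two-particle virial inequality. Such inequalities come from \cite{CGT,PV}, and Planchon \cite{P} used them to prove bilinear estimates on smooth three-dimensional domains. The main new estimate is Lemma \ref{gain}, which improves on the bilinear bound for the interaction of one low and three high frequencies, up to the boundary.

In Section 2 we deduce Theorem \ref{main} from Propositions \ref{key} and \ref{lwp}. The local theory, including Proposition \ref{lwp}, occupies Section 3. Proposition \ref{key} is proved in Section 4.

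\begin{remark}
We do not claim that $2/3$ or $1/2$ is optimal. Any improvement of the linear estimate \eqref{adm} improves the local and the global statements together. The mass threshold in {\rm(i)} and the constant in \eqref{conc} are optimal by \cite{BGT1}.
\end{remark}

\begin{remark}
After a dilation, which preserves the mass, we may assume $A\ge1$. The letters $L,M,N$ denote numbers in $\{1,2,4,\dots\}$. Constants may depend on $\Om$ and on the exponents, and in Sections 2 and 4 on $\|u_0\|_{H^s}$. They never depend on frequencies.
\end{remark}

\section{Global existence and mass concentration}

Write $\langle f,g\rangle=\int f\bar g$. We define the smoothing operator, the modified kinetic energy and the modified energy by
\begin{gather*}
I_N=N^2(N^2+A)^{-1},\\
K_N(f)=\langle AI_Nf,f\rangle=\|\nabla I_Nf\|_2^2+N^2\|f-I_Nf\|_2^2,\\
E_N(f)=K_N(f)+\tfrac\nu2\|I_Nf\|_4^4 .
\end{gather*}
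By the spectral theorem, $K_N(f)$ increases with $N$, is at most $N^2\|f\|_2^2$, and satisfies
\begin{equation}\label{equiv}
\|f\|_{H^\sigma}^2\sim\sum_NN^{2\sigma-2}K_N(f),\qquad 0<\sigma<1 .
\end{equation}
Given a dyadic $N_0$, we measure the solution by the continuous function
\[
\Theta(t)=\sup_{N\ge N_0}N^{2s-2}K_N(u(t)).
\]

\begin{proposition}\label{key}
Let $0<\kappa<2(s-s_\Om)$. There is a constant $C_0\ge1$, depending only on $\Om,\alpha,s,\kappa$ and $\|u_0\|_{H^s}$, such that $\Theta(0)\le C_0$ for every $N_0$, and such that the following holds. If $B\ge1$, $T<T^*$, $N_0^\kappa\ge(1+T)B^2$ and $\Theta\le B$ on $[0,T]$, then
\[
\sum_{N\ge N_0}N^{2s-2}|E_N(u(t))|\le C_0\qquad\text{for }0\le t\le T .
\]
\end{proposition}

The point is that $C_0$ does not depend on $B$. We also use the compactness theorem of Hmidi and Keraani \cite{HK}, in the following form.

\begin{lemma}\label{HK}
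Let $v_n$ be bounded in $H^1(\R^2)$, with $\|\nabla v_n\|_2\le1$ and $\|v_n\|_4^4\to2$. Then there are $y_n\in\R^2$ such that a subsequence of $v_n(\cdot+y_n)$ converges weakly in $H^1(\R^2)$ to some $V$ with $\|V\|_2\ge\|Q\|_2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Existence, uniqueness, Lipschitz dependence and conservation of mass are contained in Proposition \ref{lwp}. The rest takes four steps.

\medskip\noindent{\bf a. Global existence.}
Under the hypothesis of (i), \eqref{GN} gives $E_N(u(t))\ge cK_N(u(t))$ with $0<c\le1$. Let $B=2C_0/c$, fix $T<T^*$, and take the least $N_0$ allowed by Proposition \ref{key}. As long as $t\le T$ and $\Theta\le B$ on $[0,t]$, we have
\[
\Theta(t)\le\sum_{N\ge N_0}N^{2s-2}K_N(u(t))\le B/2 .
\]
By continuity this holds on all of $[0,T]$. For $N<N_0$ we use $K_N\lesssim\min(N^2,N_0^{2-2s})$. Then \eqref{equiv} gives
\[
\|u(T)\|_{H^s}\lesssim N_0^{s(1-s)}\lesssim(1+T)^{s(1-s)/\kappa}.
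\]
This proves (i).

\medskip\noindent{\bf b. Times at which the modified energy is negligible.}
Now let $\nu=-1$ and $T^*<\infty$, and fix $\kappa$. Let $D>1$ be a constant to be chosen in step c. For each integer $n>C_0$ choose $N_0$ with $N_0^\kappa\ge(1+T^*)(Dn)^2$, and put $\la^2=nN_0^{2-2s}$. Since $\kappa<2s-1$, we have $N_0\ge n^2$ and $\la^2\le N_0$.

The function $\Theta$ is unbounded. Otherwise $u$ would be bounded in $H^\sigma$ for $s_\Om<\sigma<s$, contrary to Proposition \ref{lwp}. Let $t_n<t_n'$ be the first times at which $\Theta$ equals $n$ and $Dn$. By \eqref{equiv}, $t_n\to T^*$. Proposition \ref{key} gives
\begin{equation}\label{small}
|E_N(u(t))|\le C_0N^{2-2s}\qquad(N\ge N_0,\ t\le t_n').
\end{equation}
Choose $N_n\ge N_0$ such that $k_n=K_{N_n}(u(t_n))\ge\frac n2N_n^{2-2s}$, and let $w_n=I_{N_n}u(t_n)$. Then
\begin{equation}\label{seq}
k_n\ge\frac{\la^2}2,\qquad \frac{E_{N_n}(u(t_n))}{k_n}\to0,\qquad \|u(t_n)-w_n\|_2^2\le nN_n^{-2s}\to0 .
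\end{equation}

\medskip\noindent{\bf c. A lower bound for the remaining time.}
We claim that $t_n'-t_n\gtrsim\la^{-2}$ for large $n$. Let $\eta>0$ be small, $R=(2/\eta)^{1/2}\la$ and $\Pi=1_{[0,R]}(\sqrt A)$. For large $n$ we have $R\le N_0$, so
\[
\|(1-\Pi)u(t_n)\|_2^2\le2R^{-2}K_{N_0}(u(t_n))\le\eta .
\]
On $[0,t_n']$, \eqref{equiv} gives $\|u\|_4^2\lesssim\|u\|_{H^{1/2}}^2\le C_D\la$. Hence
\[
\Big|\frac d{dt}\|\Pi u\|_2^2\Big|\le2\|u\|_4^3\|\Pi u\|_4\le C_{D,\eta}\la^2 .
\]
Suppose that $t_n'-t_n\le\eta/(C_{D,\eta}\la^2)$. By conservation of mass, $\|(1-\Pi)u(t_n')\|_2^2\le2\eta$. Apply \eqref{GN} separately to $\Pi I_Nu(t_n')$ and $(1-\Pi)I_Nu(t_n')$, and use \eqref{small}. We find that at time $t_n'$
\[
K_N\le C_0N^{2-2s}+CR^2+C\eta K_N\qquad(N\ge N_0).
\]
Fix $\eta$ with $C\eta\le\frac12$. Then $\Theta(t_n')\le C_1n$, where $C_1$ is independent of $D$ and $n$. This is impossible if we choose $D>C_1$. The claim follows, and with \eqref{seq} it gives
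\begin{equation}\label{rate}
k_n^{-1/2}\lesssim(T^*-t_n)^{1/2}.
\end{equation}

\medskip\noindent{\bf d. Rescaling.}
Let $\rho_n=k_n^{-1/2}$ and $v_n(y)=\rho_nw_n(\rho_ny)$. Then $\|v_n\|_2\le\|u_0\|_2$ and $\|\nabla v_n\|_2\le1$, and $\|v_n\|_4^4\to2$ by \eqref{seq}. Take $y_n$ and $V$ from Lemma \ref{HK} and put $x_n=\rho_ny_n$. Along the subsequence, for every $r>0$,
\[
\liminf\int_{|x-x_n|\le r\rho_n}|u(t_n)|^2=\liminf\int_{|y-y_n|\le r}|v_n|^2\ge\int_{|y|\le r}|V|^2 .
\]
By \eqref{rate}, the ball in \eqref{conc} eventually contains the ball on the left. Letting $r\to\infty$ proves (ii).
\end{proof}

\section{Local-in-time theory}

\subsection{Notation and pointwise bounds}
Let $P_M=1_{[M,2M)}(\sqrt A)$. A \emph{wave of frequency $M$} is a function $f(t)=e^{-itA}f(0)$ with $f=P_Mf$. It is a \emph{unit} wave if $\|f(0)\|_2\le1$. It is a finite sum of eigenfunctions, and its \emph{spectrum} is the set of eigenvalues of $A$ that occur. We put
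\[
f^\sharp=\sum_{j=-1}^3|(M^{-2}A)^jf|,\qquad \omega_\delta(z)=(1+|z|^2/\delta^2)^{-3/2}.
\]
Each function in the sum is a wave with the same spectrum as $f$ and a comparable norm.

By the maximum principle, $|(M^2+A)^{-1}h|\le(M^2-\Delta_{\R^2})^{-1}|h|$. The kernel on the right has a logarithmic singularity and decays exponentially. So Cauchy--Schwarz gives
\begin{equation}\label{point}
|f|^2\lesssim M^2\,\omega_{1/M}*|(1+M^{-2}A)f|^2 .
\end{equation}
In particular we have Bernstein's inequality $\|P_Mf\|_p\lesssim M^{1-2/p}\|f\|_2$ for $2\le p\le\infty$.

Let $d(x)$ be the distance to $\partial\Om$. For a wave $f$ we also have
\begin{equation}\label{bdry}
|f(x)|\lesssim\min(1,Md(x))^{1/2}\sup_{B(x,2/M)}\big(|f|+M^{-2}|Af|\big).
\end{equation}
Indeed, take polar coordinates $(\rho,\theta)$ at a boundary point nearest to $x$. By the exterior cone condition we may assume $\Om\cap\{\rho<\rho_0\}\subset\{|\theta|<\theta_0\}$, where $\rho_0\le1$ and $\theta_0<\pi$ depend only on $\Om$. Fix $\frac12<\beta<\frac\pi{2\theta_0}$. In $\Om\cap\{\rho<\rho_0/M\}$, the function $b=(M\rho)^{1/2}\cos\beta\theta$ satisfies $b\sim(M\rho)^{1/2}$ and $-\Delta b\gtrsim M^2$. Comparing $\pm\re f$ and $\pm\im f$ with a multiple of $b$ gives \eqref{bdry} when $d(x)<\rho_0/M$. The other case is trivial.

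\subsection{Bilinear estimates}
A \emph{two-particle wave} is a finite sum $U(t,x,y)$ of terms $e^{-it(\mu+\mu')}\phi(x)\phi'(y)$, where $A\phi=\mu\phi$ and $A\phi'=\mu'\phi'$. Write $\nabla_\pm=\nabla_x\pm\nabla_y$.

\begin{lemma}\label{virial}
Let $U$ be a two-particle wave with all $\mu,\mu'\le4L^2$. Let $\delta>0$ and $a(z)=(\delta^2+|z|^2)^{1/2}$. If $|I|\le3/L$, then, uniformly in $\delta$,
\[
\int_I\iint\Big(D^2a(x-y)(\nabla_-U,\nabla_-\bar U)-\Delta^2a(x-y)|U|^2\Big)\le CL\|U(0)\|_2^2 .
\]
\end{lemma}

\begin{proof}
There is a vector field $Z\in C_c^\infty(\R^2)$ such that
\begin{equation}\label{out}
x+h(Z(x)+v)\notin\overline\Om\qquad\text{for }x\notin\Om,\ |v|\le1,\ 0<h<h_0 .
\end{equation}
To construct it, cover $\partial\Om$ by graph charts with outward vertical directions $e_j$. Take $Z=C\sum\psi_je_j$, where $C$ is large and $(\psi_j)$ is a subordinate partition of unity near $\partial\Om$. Near $\partial\Om$ the displacement in \eqref{out} is a succession of the steps $h\psi_j(x)(Ce_j+v)$, and each nonzero step is strictly outward in its chart. Away from $\partial\Om$, \eqref{out} is clear.

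On $\R^4$ define
\[
X(x,y)=\big(\nabla a(x-y)-Z(x),\,-\nabla a(x-y)-Z(y)\big).
\]
By \eqref{out}, $U_h=U\circ(\mathrm{id}-hX)$ has compact support in $\Om\times\Om$ for small $h>0$. Hence $U_h\in H^1_0(\Om\times\Om)$, and
\[
\|\nabla U_h\|_2^2-\|\nabla U\|_2^2\ge2\re\langle\nabla U,\nabla(U_h-U)\rangle=-2\re\langle\Delta U,U_h-U\rangle .
\]
Change variables on the left, divide by $h$ and let $h\downarrow0$. This gives the Rellich inequality
\[
\int\dv X\,|\nabla U|^2-2\re\int DX(\nabla U,\nabla\bar U)\ge2\re\int\Delta U\,X\cdot\nabla\bar U .
\]
Since $U_t=i\Delta U\in H_0^1(\Om\times\Om)$, it follows that
\begin{align*}
\frac d{dt}\im\int\bar U\,X\cdot\nabla U
&=-2\re\int\Delta U\,X\cdot\nabla\bar U+\int\dv X|\nabla U|^2-\frac12\int\Delta\dv X\,|U|^2\\
&\ge2\re\int DX(\nabla U,\nabla\bar U)-\frac12\int\Delta\dv X\,|U|^2 .
\end{align*}
In the last line, the terms containing $a$ are twice the spatial integral in the lemma. Those containing $Z$ are $O(L^2\|U\|_2^2)$. The differentiated quantity is $O(L\|U\|_2^2)$. It remains to integrate over $I$.
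\end{proof}

\begin{lemma}\label{L4}
The exponent $\alpha=\frac13$ is admissible for every bounded Lipschitz domain, and $\alpha=0$ is admissible for every polygon.
\end{lemma}

\begin{proof}
Let $f$ be a unit wave of frequency $L$, let $\varrho=|f|^2$, and let $|I|=1/L$. Apply Lemma \ref{virial} to $U=f\otimes f$. The function $a$ is convex, and the Fourier transform of $-\Delta^2a$ is a positive multiple of $(|\xi|+\delta|\xi|^2)e^{-\delta|\xi|}$. Letting $\delta\to0$, we get $\int_I\int|\xi||\hat\varrho|^2\lesssim L$. Since $|\hat\varrho|\lesssim1$, splitting at $|\xi|=L^{2/3}$ gives $\int_I\int\varrho^2\lesssim L^{1/3}$.

For polygons we recall the argument of \cite{BFHM}. Ford's estimate $\|e^{it\Delta}g\|_{L^4_{t,x}}\lesssim\|g\|_2$ on flat cones \cite{F} holds on Dirichlet wedges, by odd reflection. Take a fixed partition of unity such that $\Om$ coincides with a wedge near the support of each member $\chi$. Then $(i\partial_t+\Delta)(\chi f)$ has norm $O(1)$ in $L^1(I;L^2)$, and Duhamel's formula bounds $\chi f$ in $L^4(I\times\Om)$.
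\end{proof}

Waves that travel at different speeds obey an estimate without loss.

\begin{lemma}\label{sep}
Let $f,g$ be unit waves of frequencies at most $L$, whose spectra are at distance at least $cL^2$. If $|I|\le3/L$ and $\delta\ge1/L$, then
\[
\int_I\iint\omega_\delta(x-y)|f(t,x)|^2|g(t,y)|^2\lesssim_c\frac\delta L .
\]
\end{lemma}

\begin{proof}
Consider the finite-dimensional space of two-particle waves with $\mu,\mu'\le4L^2$ and $|\mu-\mu'|\ge cL^2$. Write $[V]^2=\int_I\iint\omega_\delta(x-y)|V|^2$. Let $S$ be the maximum of $[U]^2$ subject to $\|U(0)\|_2=1$, and let $U$ attain it.

We have $D^2a\ge\delta^{-1}\omega_\delta$ and $|\Delta^2a|\lesssim\delta^{-3}\omega_\delta$. So Lemma \ref{virial} gives, for every $V$ in our space,
\[
[\nabla_-V]^2\lesssim(\delta L+\delta^{-2}S)\|V(0)\|_2^2 .
\]
The function $\Delta U$ belongs to the space, and an integration by parts gives
\[
[\nabla U]^2\lesssim[U][\Delta U]+\delta^{-2}[U]^2\lesssim L^2S .
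\]
Now write $U=(A_x-A_y)V$, with $\|V(0)\|_2\lesssim L^{-2}$. Put $W=\omega_\delta(x-y)\bar U$. Both $V$ and $W$ lie in $H^1(\R^4)$, so $\int\nabla_xW\cdot\nabla_yV=\int\nabla_yW\cdot\nabla_xV$. Since $\nabla_+$ annihilates $\omega_\delta(x-y)$,
\[
S=\int_I\iint\nabla_+W\cdot\nabla_-V\le[\nabla_+U][\nabla_-V]\lesssim L^{-1}S^{1/2}(\delta L+\delta^{-2}S)^{1/2}.
\]
Thus $S\lesssim\delta/L+(\delta L)^{-2}S$. This proves the lemma when $\delta L$ exceeds a large constant. The remaining case follows because $\omega_\delta$ increases with $\delta$.
\end{proof}

Consequently, for unit waves $f,g$ of frequencies $M\le L$, and $|I|\le1/L$,
\begin{equation}\label{bil}
\|fg\|_{L^2(I\times\Om)}^2\lesssim M^{1+\alpha}/L .
\end{equation}
For $M\le L/4$ this follows from \eqref{point} and Lemma \ref{sep} with $\delta=1/M$. Otherwise it follows from \eqref{adm}.

\subsection{Quadrilinear estimates}
Throughout this subsection $f_1,\dots,f_4$ are unit waves of frequencies $M_1,\dots,M_4$. We write $L=L_1\ge L_2\ge L_3\ge L_4$ for these frequencies in decreasing order, take $|I|\le1/L$, and set
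\[
\cQ=\int_I\int_\Om f_1f_2\bar f_3\bar f_4\,dx\,dt .
\]

We first record the usual transference principle. Let
\begin{equation}\label{normI}
\|v\|_I=\frac1{|I|}\int_I\|v\|_2\,dt+\int_I\|(i\partial_t-A)v\|_2\,dt .
\end{equation}
By Duhamel's formula, $v$ is a superposition of free solutions cut off to subintervals of $I$, of total norm at most $2\|v\|_I$. Our bounds for $\cQ$ are uniform in the interval. They therefore hold on $I$ and its subintervals for arbitrary $v_j=P_{M_j}v_j$, with the extra factor $\prod\|v_j\|_I$. The same principle applies on $\R^2$, with any homogeneous Sobolev norm in place of $L^2$.

\begin{lemma}\label{nonres}
Suppose that $\mu_3+\mu_4-\mu_1-\mu_2$ has a fixed sign and modulus at least $cL^2$ whenever each $\mu_j$ lies in the spectrum of $f_j$. Then $|\cQ|\lesssim_c M_iM_j/L^2$ for any $i\ne j$.
\end{lemma}

\begin{proof}
After conjugating we may assume that the sign is positive. Expanding in eigenfunctions shows that $i\cQ$ is the increment over $I$ of
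\[
\int_0^\infty\!\!\int_\Om e^{\tau A}f_1\;e^{\tau A}f_2\;\overline{e^{-\tau A}f_3}\;\overline{e^{-\tau A}f_4}\,dx\,d\tau .
\]
The product of the four $L^2$ norms is at most $e^{-c\tau L^2}$. Place the factors $i$ and $j$ in $L^\infty$ by Bernstein's inequality.
\end{proof}

In all cases,
\begin{equation}\label{quad}
|\cQ|\lesssim(L_3L_4)^{s_\Om}L_2/L^2 .
\end{equation}
This follows from Lemma \ref{nonres} if $L_2\le L/8$, and from two applications of \eqref{bil} otherwise. When just one frequency is low we need more.

\begin{lemma}\label{gain}
If $M_2,M_3\ge L/4$ and $M_1\le M_4/64$, then $|\cQ|\lesssim_\ep(M_1/M_4)^{1-\ep}$ for $0<\ep<\frac12$.
\end{lemma}

The proof reduces to a Euclidean trilinear estimate, of a type familiar from \cite{CDKS,BHHT}.

\begin{lemma}\label{euc}
Let $v_j=e^{it\Delta}g_j$ on $\R^2$, let $J$ be a bounded interval, and let $0<\ep<\frac12$. Then
\[
\Big|\int_J\int_{\R^2}v_2\bar v_3\bar v_4\Big|\lesssim|J|^\ep\|g_2\|_2\|g_3\|_{\dot H^{\ep-1/2}}\|g_4\|_{\dot H^{\ep-1/2}} .
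\]
\end{lemma}

\begin{proof}
The left side is at most a constant times
\[
\iint\min(|J|,|\xi\cdot\eta|^{-1})\,|\hat g_2(\xi+\eta)\hat g_3(\xi)\hat g_4(\eta)|\,d\xi\,d\eta .
\]
Write $\xi=\rho e^{i\theta}$ and $\eta=\rho'e^{i(\theta+\varphi)}$. The minimum times the Jacobian $\rho\rho'$ is at most $(\rho\rho'|J|)^\ep|\cos\varphi|^{\ep-1}$. For fixed angles,
\[
\iint|\hat g_2(\xi+\eta)|^2d\rho\,d\rho'\le|\sin\varphi|^{-1}\|\hat g_2\|_2^2 .
\]
Apply Cauchy--Schwarz in $(\rho,\rho')$ and then in $\theta$. What remains is $\int|\sin\varphi|^{-1/2}|\cos\varphi|^{\ep-1}d\varphi$, which is finite.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gain}]
Write $M=M_1$.

\medskip\noindent{\bf a. Separation of the spectra.}
We have $\mu_3-\mu_1\ge L^2/20$. Split $f_2$ and $f_4$ into boundedly many waves with spectra in intervals of length $L^2/200$. For each pair of pieces, either $\mu_2-\mu_4\le L^2/50$ throughout or $\mu_2-\mu_4\ge L^2/100$ throughout. In the first case Lemma \ref{nonres} gives the bound $MM_4/L^2\le M/M_4$. So we may assume that Lemma \ref{sep} applies to both $(f_1,f_3)$ and $(f_2,f_4)$. It then also applies with $f_j^\sharp$ in place of $|f_j|$, and after translating any of the waves in time.

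\medskip\noindent{\bf b. The boundary layer.}
Take a Whitney cover of $\Om$ by balls $B$, with centers $x_B$ and dyadic radii $\delta_B\le1/M$ comparable to $\min(d(x_B),1/M)$. The balls $2B$ lie in $\Om$ and have bounded overlap. Let $\chi_B$ be an associated partition of unity, and let $\tilde\chi_B\in C_c^\infty(B)$ equal $1$ on the support of $\chi_B$. Both are smooth at scale $\delta_B$.

The balls with $\delta_B<1/L$ lie in the layer $d(x)\lesssim1/L$. There, \eqref{point} and \eqref{bdry} give
\[
|f_1|^2\lesssim(M/L)\,M^2\omega_{1/M}*(f_1^\sharp)^2 .
\]
By Lemma \ref{sep}, the $L^2_{t,x}$ norm of $f_1f_3$ over the layer is $O(M/L)$. By \eqref{point} for $f_2$ and Lemma \ref{sep}, $\|f_2f_4\|_{L^2_{t,x}}\lesssim1$. These balls therefore contribute $O(M/L)$.

\medskip\noindent{\bf c. A single cell.}
Fix a radius $\delta\in[1/L,1/M]$. Cover $I$ by adjacent intervals $J$ of length $\delta/L$, whose union $I'$ has length at most $3/L$. For each such $J$ and each $B$ of radius $\delta$, put
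\begin{align*}
m_1^2&=\frac{M^2}{|J|}\int_J\big(\omega_{1/M}*(f_1^\sharp)^2\big)(x_B)\,dt,\\
m_j^2&=\frac1{|J|}\int_J\int_{2B}(f_j^\sharp)^2\,dx\,dt\qquad(j=2,3,4).
\end{align*}
Since $\partial_tf_1=-iAf_1$ and $|J|\le M^{-2}$, \eqref{point} gives $|f_1|+M^{-2}|Af_1|\lesssim m_1$ on $J\times B(x_B,4/M)$. By \eqref{bdry} and the interior gradient estimate,
\begin{equation}\label{low}
|f_1|+\delta|\nabla f_1|\lesssim(M\delta)^{1/2}m_1\quad\text{on }J\times B .
\end{equation}

Next let $f$ be a wave of frequency $N$, and let $\psi\in C_c^\infty(B)$ satisfy $|\psi|+\delta|\nabla\psi|\lesssim1$. We claim that
\begin{equation}\label{sob}
\|\psi f\|_{\dot H^\gamma(\R^2)}\lesssim\max(N,\delta^{-1})^\gamma\|f^\sharp\|_{L^2(2B)},\qquad-1<\gamma\le1 .
\end{equation}
For $\gamma\ge0$ this follows by interpolation from Caccioppoli's inequality
\[
\|\nabla f\|_{L^2(B)}\lesssim\max(N,\delta^{-1})\|f^\sharp\|_{L^2(2B)} .
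\]
For $\gamma<0$, any $h$ supported in $B$ satisfies $\|h\|_{\dot H^\gamma}\lesssim\delta^{-\gamma}\|h\|_2$, which settles the case $\delta\le1/N$. Suppose $\delta>1/N$. The Fourier frequencies $|\xi|\ge N$ are controlled by $N^\gamma\|\psi f\|_2$. For the others write
\[
\psi f=-\dv(\psi\nabla g)+\nabla\psi\cdot\nabla g,\qquad g=A^{-1}f .
\]
They contribute at most $C(N^{1+\gamma}+\delta^{-1-\gamma})\|\nabla g\|_{L^2(B)}$. Caccioppoli's inequality gives $\|\nabla g\|_{L^2(B)}\lesssim N^{-1}\|f^\sharp\|_{L^2(2B)}$, and \eqref{sob} follows.

Let $v_2=\chi_Bf_1f_2$, and $v_j=\tilde\chi_Bf_j$ for $j=3,4$. On $\R^2$,
\begin{align*}
(i\partial_t+\Delta)v_2&=2\nabla(\chi_Bf_1)\cdot\nabla f_2+(2\nabla\chi_B\cdot\nabla f_1+f_1\Delta\chi_B)f_2,\\
(i\partial_t+\Delta)v_j&=2\dv(f_j\nabla\tilde\chi_B)-f_j\Delta\tilde\chi_B .
\end{align*}
Recall that $|J|=\delta/L$ and $\delta^{-1}\le L$. By \eqref{low} and Caccioppoli's inequality, the Euclidean version of $\|v_2\|_J$ is $O((M\delta)^{1/2}m_1m_2)$. By \eqref{sob}, the $\dot H^{\ep-1/2}$ version of $\|v_j\|_J$ is $O(M_j^{\ep-1/2}m_j)$ for $j=3,4$. Lemma \ref{euc} and transference yield
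\begin{equation}\label{cell}
\Big|\int_{J\cap I}\int\chi_Bf_1f_2\bar f_3\bar f_4\Big|\lesssim(\delta M_4)^\ep\Big(\frac{M\delta}{LM_4}\Big)^{1/2}m_1m_2m_3m_4 .
\end{equation}

\medskip\noindent{\bf d. Summation.}
By bounded overlap and Lemma \ref{sep},
\[
\sum_{B,J}m_2^2m_4^2\lesssim\frac L\delta\,\sup_h\int_{I'}\iint\omega_\delta(x-y)f_2^\sharp(t,x)^2f_4^\sharp(t+h,y)^2\lesssim1 .
\]
In the same way, with $\omega_{1/M}$ in place of $\omega_\delta$,
\[
\sum_{B,J}m_1^2m_3^2\lesssim\frac L\delta\cdot M^2\cdot\frac1{ML}=\frac M\delta .
\]
So the sum of \eqref{cell} over the cells of radius $\delta$ is $O\big((\delta M_4)^\ep M(LM_4)^{-1/2}\big)$. Summing over dyadic $\delta\le1/M$ and using $M_4\le L$ completes the proof.
\end{proof}

\subsection{$H^s$ local well-posedness}
Write $F(u)=|u|^2u$. We use energy estimates on frequency dependent time intervals, in the spirit of \cite{BGT2,IKT}.

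\begin{proposition}\label{lwp}
Let $s_\Om<\sigma\le s<1$ and $u_0\in H^s$. Then \eqref{nls} has a solution $u\in C([0,T];H^s)$, where $T>0$ depends on $u_0$ only through an upper bound for $\|u_0\|_{H^\sigma}$. The solution is unique in $L^\infty([0,T];H^s)$, is locally Lipschitz in $u_0$, and conserves mass. In particular, if $T^*<\infty$ then $\|u(t)\|_{H^\sigma}\to\infty$ as $t\uparrow T^*$.
\end{proposition}

\begin{proof}
Let $\theta=\min(2\sigma-1,1-s)$. The embeddings $H^\gamma\subset L^{2/(1-\gamma)}$ for $0\le\gamma<1$, H\"older's inequality and duality give
\begin{equation}\label{prod}
\|v_1v_2\bar v_3\|_{H^{s-1+\theta}}\lesssim\|v_i\|_{H^s}\|v_j\|_{H^\sigma}\|v_k\|_{H^\sigma}
\end{equation}
for any permutation $(i,j,k)$ of $(1,2,3)$. For $T\le1$, let $\|v\|_{Y^s}=\|v\|_{L^\infty H^s}+\|(i\partial_t-A)v\|_{L^\infty H^{s-1}}$ on $[0,T]$. We claim that
\begin{multline}\label{energy}
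\sum_NN^{2s}\sup_{t\le T}\Big|\int_0^t\langle v_1v_2\bar v_3,P_Nv_0\rangle\,dt'\Big|\\
\lesssim T^\theta\|v_0\|_{Y^s}\sum_{(i,j,k)}\|v_i\|_{Y^s}\|v_j\|_{Y^\sigma}\|v_k\|_{Y^\sigma}.
\end{multline}
The terms with $N<1/T$ are handled by \eqref{prod}, since $\sum_{N<1/T}TN^{1-\theta}\lesssim T^\theta$.

For $N\ge1/T$, decompose $v_1,v_2,v_3$ into pieces $P_Mv_i$, $P_{M'}v_j$, $P_{M''}v_k$ with $M\ge M'\ge M''$. Let $L=\max(M,N)$, and divide $[0,T]$ into intervals $I$ with $\frac1{2L}\le|I|\le\frac1L$. The right side of \eqref{quad} is at most $(M'M'')^{s_\Om}M/L^2$. We have $\|P_{M'}v_j\|_I\lesssim(M')^{-\sigma}\|v_j\|_{Y^\sigma}$, and likewise for $v_k$, so the sums over $M'$ and $M''$ converge. Moreover
\begin{gather*}
L^{-1}\sum_I\|P_Mv\|_I^2\lesssim M^{-2s}c_M(v)^2,\\
c_M(v)^2=\int_0^T\big(\|P_Mv\|_{H^s}^2+\|P_M(i\partial_t-A)v\|_{H^{s-1}}^2\big)dt,
\end{gather*}
and the same holds with $N$ in place of $M$. We are left with
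\[
\sum_{M,N}\Big(\frac NM\Big)^s\frac M{\max(M,N)}\,c_M(v_i)c_N(v_0)\lesssim T\|v_i\|_{Y^s}\|v_0\|_{Y^s},
\]
where we used Schur's test and $0<s<1$. This proves \eqref{energy}.

Now let $u$ solve a Galerkin truncation of \eqref{nls} to finitely many eigenspaces, and put $X_s^2=\sum_NN^{2s}\sup_{t\le T}\|P_Nu\|_2^2$. We have $\frac d{dt}\|P_Nu\|_2^2=2\nu\im\langle F(u),P_Nu\rangle$, and \eqref{prod} gives $\|u\|_{Y^s}\lesssim X_s(1+X_\sigma^2)$. By \eqref{energy},
\[
X_s^2\le C\|u_0\|_{H^s}^2+CT^\theta(1+X_\sigma)^{10}X_s^2 .
\]
Use this first with $s=\sigma$ and a continuity argument, and then as it stands. We get $X_s\lesssim\|u_0\|_{H^s}$, uniformly in the truncation, for $T$ as in the statement. By Arzel\`a--Ascoli, a subsequence converges in $C([0,T];H^{1/2})$ to a solution of \eqref{nls}. The limit has $X_s<\infty$, so it is continuous in $H^s$.

Let $u,v$ be two solutions bounded by $R$ in $L^\infty H^s$. Then $F(u)-F(v)$ is a sum of three products, each with one factor $u-v$ or its conjugate. So \eqref{prod} and \eqref{energy} with $\sigma=s$ give
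\[
\|u-v\|_{L^\infty H^s}^2\le C\|u(0)-v(0)\|_{H^s}^2+C(R)T^\theta\|u-v\|_{L^\infty H^s}^2 .
\]
Iterating over short intervals gives uniqueness and Lipschitz dependence. Finally, $e^{itA}u\in C(H^s)\cap C^1(H^{-s})$, so $\frac d{dt}\|u\|_2^2=2\nu\im\langle F(u),u\rangle=0$.
\end{proof}

\subsection{Almost conservation of the modified energy}

\begin{proposition}\label{AC}
Let $s_\Om<s<1$, $\ep>0$ and $\la^2\le N^{1-\ep}$. Let $u\in C([0,T];H^s)$ solve \eqref{nls}, and suppose that
\begin{equation}\label{hyp}
K_{N'}(u(t))\le\la^2(N'/N)^{2-2s}\qquad\text{for all dyadic }N'\ge N\text{ and }t\le T .
\end{equation}
Then $|E_N(u(T))-E_N(u(0))|\lesssim_\ep(1+T)\la^4N^{\alpha-1+\ep}$.
\end{proposition}

\begin{proof}
We may assume $T\le1$. Put $w=I_Nu$ and $r=u-w=N^{-2}Aw$. Since $e^{itA}u\in C(H^s)\cap C^1(H^{-s})$ and $w\in C^1(H^s)$, we may differentiate:
\begin{align*}
\frac d{dt}K_N(u)&=2\nu\im\langle F(u),Aw\rangle,\\
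\frac d{dt}\frac\nu2\|w\|_4^4&=-2\nu\im\langle F(w),Aw\rangle+2\im\langle F(u),I_NF(w)\rangle .
\end{align*}
We have
\begin{equation}\label{expand}
F(u)-F(w)=2|w|^2r+w^2\bar r+2|r|^2w+r^2\bar w+|r|^2r ,
\end{equation}
and hence $\im\big((F(u)-F(w))\bar r\big)=\im(uw\bar r^2)$. Also $\langle F(w),I_NF(w)\rangle$ is real. Therefore
\begin{equation}\label{flux}
\frac d{dt}E_N(u)=2\nu N^2\im\int_\Om uw\,\bar r^2+2\im\langle F(u)-F(w),I_NF(w)\rangle .
\end{equation}

Define
\[
a_M=\begin{cases}\la/M,&M\le N,\\(\la/N)(N/M)^s,&M>N,\end{cases}
\qquad b_M=\min(1,M/N)^2a_M .
\]
By \eqref{hyp}, $\|P_Mu\|_2\lesssim a_M$ and $\|P_Mr\|_2\lesssim b_M$. With $\ell=\log(2N)$, \eqref{hyp} and Bernstein's inequality give
\begin{equation}\label{sizes}
\|\nabla w\|_2\le\la,\qquad\|w\|_\infty\lesssim\la\ell,\qquad\|r\|_p\lesssim\la N^{-2/p}\quad\Big(2\le p<\frac2{1-s}\Big).
\end{equation}

\medskip\noindent{\bf The 6-linear term.}
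The operator $I_N$ is a contraction on $L^\infty$ and on $H^1$. So $g=I_NF(w)$ satisfies $\|g\|_\infty\lesssim\la^3\ell^3$ and $\|\nabla g\|_2\lesssim\la^3\ell^2$. In the first two terms of \eqref{expand} we substitute $r=N^{-2}Aw$ and integrate by parts once. In the others we use \eqref{sizes} with $p=2$ and $p=3$. The last term of \eqref{flux} is thus $O(\la^6\ell^4N^{-2})=O(\la^4N^{-1})$.

\medskip\noindent{\bf The 4-linear term.}
Let $p=6/(2-s)$, which is less than $2/(1-s)$ because $s>\frac12$. By duality, $P_M:L^{p/3}\to L^2$ has norm $O(M^{1-s})$. Since $|F(u)-F(w)|\lesssim|w|^2|r|+|r|^3$, \eqref{sizes} gives
\[
\|P_MF(u)\|_2\lesssim\la^3\ell^2\Big(\frac1M+\frac1N+\frac1N\Big(\frac MN\Big)^{1-s}\Big)\lesssim\max(M,N)\,a_M .
\]
It follows that
\[
\|P_Mu\|_I+\|P_Mw\|_I\lesssim a_M,\qquad\|P_Mr\|_I\lesssim b_M\qquad\text{if }|I|\le1/\max(M,N).
\]

Decompose the four factors of $uw\bar r^2$ into frequencies $M_1,\dots,M_4$. As $u$ and $w$ obey the same bounds, we may assume $M_1\le M_2$ and $M_4\le M_3$. Let $L$ be the largest frequency and $X=\max(1,L/N)$. Divide $[0,T]$ into $NX$ equal intervals. If $q$ is a bound for $|\cQ|$ at these frequencies, their contribution to the time integral of \eqref{flux} is at most a constant times
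\[
\Gamma=N^3X\,q\,a_{M_1}a_{M_2}b_{M_3}b_{M_4}.
\]
For $M\le L$ we shall use
\[
Mb_M\le Ma_M\le\la X^{1-s},\qquad b_M\le\la\min(M,N)/N^2 .
\]

{\bf Case 1.} $M_2\le L/8$. Then $M_3=L$, and Lemma \ref{nonres} allows $q=M_1M_2/L^2$. Hence $\Gamma\lesssim\la^4N^{-1}X^{1-3s}$.

{\bf Case 2.} $M_3\le L/8$. Then $M_2=L$, and Lemma \ref{nonres} allows $q=M_1M_4/L^2$. Again $\Gamma\lesssim\la^4N^{-1}X^{1-3s}$.

{\bf Case 3.} $M_2,M_3\ge L/4$. Here $a_{M_2}b_{M_3}\lesssim\la^2N^{-2}X^{-2s}$. For any $\ep'>0$, \eqref{quad} and Lemma \ref{gain} allow $q=L^{\alpha+\ep'}\min(1,M_1/M_4)$. We have
\[
\min(1,M_1/M_4)\,a_{M_1}b_{M_4}\le\la^2N^{-2},
\]
using the second entry of the minimum if $M_1\le N$ and the first otherwise. Thus
\[
\Gamma\lesssim\la^4N^{\alpha-1+\ep'}X^{1+\alpha-2s+\ep'} .
\]

For each $L$ there are $O(\log^3(2L))$ quadruples of frequencies. Since $1+\alpha-2s<0$, the total is $O(\la^4N^{\alpha-1+\ep})$ when $\ep'$ is small enough.
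\end{proof}

\section{The modified energy keeps its initial size}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\ep=2s-1-\alpha-\kappa$, which is positive. Fix $N\ge N_0$ and put $\la^2=BN^{2-2s}$. The assumption $\Theta\le B$ gives \eqref{hyp}. Since $B\le N^\kappa$, we also have $\la^2\le N^{1-\ep}$. By Proposition \ref{AC}, for $t\le T$,
\[
N^{2s-2}|E_N(u(t))-E_N(u_0)|\lesssim(1+T)B^2N^{1+\alpha-2s+\ep}\le(N_0/N)^\kappa .
\]
By \eqref{GN}, $|E_N(u_0)|\le(1+\|u_0\|_2^2/\|Q\|_2^2)K_N(u_0)$. Summing over $N\ge N_0$ and using \eqref{equiv}, we obtain
\[
\sum_{N\ge N_0}N^{2s-2}|E_N(u(t))|\lesssim1+(1+\|u_0\|_2^2)\|u_0\|_{H^s}^2,
\]
with a constant independent of $B$, $N_0$ and $T$. The bound for $\Theta(0)$ follows from \eqref{equiv}.
\end{proof}

\end{document}
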